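\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\PL}{PL}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\pr}{pr}
\DeclareMathOperator{\ev}{ev}

\title{Minimal Models of Regular Tropical Cycles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A tuple of lattice polytopes is regular on a tropical fan if its intersection number with the fan is one. Esterov conjectured that, on a fan satisfying the Hodge index inequality, a regular tuple either forms a fibration or descends to one of finitely many minimal models. We prove this conjecture in every dimension, and extend it to every intersection number. We then identify the minimal models with projections of Bergman fans in two cases: (1) when each polytope has positive top self-intersection, and (2) when the fan is the tropicalization of an irreducible complex variety. An example of dimension four shows that this description fails for general fans.
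\end{abstract}

\section{Introduction}

The question of which polynomial systems have exactly one solution goes back to linear algebra. For general systems with prescribed Newton polytopes, it amounts to classifying lattice polytopes of mixed volume one. Esterov and Gusev \cite{EG} showed that every such system is solved by a sequence of monomial substitutions and linear eliminations. In this work, we consider systems on a subvariety of the torus and, more generally, their tropical counterparts. The number of solutions is then an intersection number
\begin{equation}\label{eq:intro}
(T_1\cdots T_k)_F\,=\,\deg(T_1\cdots T_k\cdot F),
\end{equation}
where $F$ is a tropical fan cycle of dimension $k$ in $\RR^n$. Each $T_i$ is a \emph{regular function}, that is, the support function of a lattice polytope. Following Li \cite{Li}, the tuple $(T_1,\dots,T_k,F)$ is called \emph{regular} if \eqref{eq:intro} equals one. When every $T_i$ is $\max(0,x_1,\dots,x_n)$, a theorem of Fink \cite{Fink} says that the tuple is regular exactly when $F$ is the Bergman fan of a matroid.

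We say that $F$ satisfies the \emph{Hodge index inequality} if
\begin{equation}\label{eq:H}\tag{H}
(A\,B\,C)_F^2\,\geq\,(A^2\,C)_F\,(B^2\,C)_F
\end{equation}
for all regular functions $A,B$ and all products $C$ of $k-2$ regular functions. This holds for tropicalizations of irreducible varieties \cite[\S1.6]{Laz} and for Bergman fans \cite{AHK}. The following conjecture of Esterov is recorded in \cite[\S3]{Li}.

\begin{conjecture}[Esterov]\label{conj}
For each $n$ there is a finite set $\mathcal{MD}_n$ of tropical cycles, called minimal models, with the following property. Let $(T_1,\dots,T_k,F)$ be a regular tuple, where $F$ spans $\RR^n$ and satisfies \eqref{eq:H}. Then one of the following holds.
\begin{enumerate}
\item[\rm(I)] The tuple is a regular fibration. This means that there are a lattice projection $p$ and a set $S$ of $r$ indices, $0<r<k$, such that $p(|F|)$ is the support of an $r$-cycle $G$, and $T_i=p^*M_i$ for $i\in S$ with $(\prod_{i\in S}M_i)_G=1$.
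\item[\rm(II)] There is a surjection $\pi:\ZZ^n\to\ZZ^m$ such that $\pi_*F\in\mathcal{MD}_n$, and $T_i=\pi^*M_i$ for a regular tuple $(M_1,\dots,M_k,\pi_*F)$.
\end{enumerate}
\end{conjecture}

Li proved the conjecture for $k\leq2$, for tuples $(T,\dots,T,F)$ with $T$ of trivial lineality, and for tropicalizations of complete intersections with generic coefficients \cite{Li}. In the last two cases the minimal models are Bergman fans. Their relation to Bergman fans in the remaining cases is posed as a problem in \cite[\S1]{Li}, already for $k=2$. We address both the conjecture and this problem.
\begin{enumerate}
\item[$(1).$] Theorem~\ref{thm:main} proves Conjecture~\ref{conj}. It applies to any fixed positive value of \eqref{eq:intro}, and it shows that the functions $M_i$ also range over a finite set.
\item[$(2).$] Theorems~\ref{thm:big} and~\ref{thm:realizable} describe the minimal model of a regular tuple that is not a fibration as a projection of a Bergman fan. The first assumes $(T_i^k)_F>0$ for all $i$, which is automatic for $k\leq2$. The second covers the tropicalization of every irreducible complex variety. Example~\ref{ex:exotic} shows that \eqref{eq:H} alone does not give such a description.
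\end{enumerate}

\noindent
For $F=\RR^k$, the finiteness in Theorem~\ref{thm:main} is due to Esterov \cite{Est}. He bounds the volume of the Minkowski sum by the Alexandrov--Fenchel inequality and then applies a theorem of Lagarias and Ziegler \cite{LZ}. We follow this plan, with two additions. The fan now varies, so it has to be bounded together with the polytopes. Moreover, alternative (I) concerns the set-theoretic image of $F$, whereas a pushforward discards the cones that drop dimension. We show that \eqref{eq:H} controls these cones too.

\smallskip
\noindent\textbf{Outline.} Section~\ref{sec:prelim} collects the consequences of \eqref{eq:H} that we use. In Section~\ref{sec:main}, we study images of cycles, bound the degree of a minimal model, and prove Theorem~\ref{thm:main}. Section~\ref{sec:bergman} compares minimal models with Bergman fans. It includes a classification of linear systems with intersection number one on an arbitrary variety (Proposition~\ref{prop:systems}).

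\section{Tropical cycles and the Hodge index inequality}\label{sec:prelim}

\subsection{Intersection numbers}

Let $N$ be a lattice. A \emph{$k$-cycle} $F$ in $N_\RR$ is a nonempty balanced rational fan of pure dimension $k$ with positive integer weights, taken up to refinement. Its support is $|F|$. As in \cite{Li}, we translate the Newton polytope of each regular function so that it contains the origin. Thus regular functions are nonnegative.

Let $\PL(N)$ be the $\QQ$-vector space of continuous functions that are linear, with rational slopes, on the cones of some complete rational fan. A \emph{convex function} always means a convex element of $\PL(N)$. Up to a linear function, it is a positive rational multiple of a regular function. We call it \emph{full} if its Newton polytope has full dimension. We use the following facts from \cite{AR,FS,Katz}.
\begin{itemize}
\item[(a)] The number $(f_1\cdots f_k)_F$ is symmetric and multilinear in $f_i\in\PL(N)$. It depends only on the restrictions to $|F|$, vanishes if some $f_i$ is linear, and is an integer for regular functions.
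\item[(b)] If $A$ is convex, then $A\cdot F$ has nonnegative weights. For a map of lattices $p$, one has $p_*(p^*f\cdot F)=f\cdot p_*F$.
\item[(c)] If $k=1$, then $(f)_F=\sum_\rho \omega(\rho)f(u_\rho)$, where $u_\rho$ is the primitive generator of the ray $\rho$ and $\omega(\rho)$ is its weight.
\item[(d)] A balanced fan with rational weights is determined by its intersection numbers with elements of $\PL(N)$.
\end{itemize}
By (b) and (c), intersection numbers of convex functions are nonnegative and monotone in each argument. If $K$ is full, every convex function is bounded by a multiple of $K$ plus a linear function. Hence \emph{a positive intersection number of convex functions stays positive when a factor is replaced by a full function}. We often omit the subscript $F$ and the symbol $p^*$.

Given $F$ and finitely many elements of $\PL(N)$, choose integral linear forms $\ell_j$ whose hyperplanes cut out a pointed fan. We require that this fan contain a refinement of $F$, and that the given functions be linear on its cones. We then call $K=\sum_j|\ell_j|$ \emph{adapted} to these data. It is full and strictly convex on this fan. Therefore $K+\varepsilon f$ is full for each given function $f$ and small rational $\varepsilon$, so full functions span $\PL(N)$. Strict convexity also implies that $K^{k-j}\cdot F$ has positive weight on every $j$-dimensional cone of the refinement of $F$. In particular, a product of $k$ full functions has positive degree on every $k$-cycle.

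For a regular function $A$, let $p_A$ be the quotient of $N$ by the annihilator of its Newton polytope. Then $A$ is the pullback of a full regular function under $p_A$. We set $\nu(A):=\dim p_A(|F|)$.

\begin{lemma}\label{lem:nu}
Let $K$ be full and $0\leq j\leq k$. Then $(A^jK^{k-j})_F>0$ if and only if $j\leq\nu(A)$.
\end{lemma}

\begin{proof}
We may take $K$ adapted to $F$. The number is positive exactly when $(p_A)_*(K^{k-j}\cdot F)\neq0$, that is, when $p_A$ is injective on some $j$-dimensional cone of $F$. The image of a pointed cone is the union of the images of the faces on which $p_A$ is injective. Hence such a cone exists exactly when $j\leq\nu(A)$.
\end{proof}

\subsection{The Hodge index inequality}

In this subsection $F$ satisfies \eqref{eq:H}. By scaling, the inequality holds for all convex functions. For $k=1$ the condition is empty.

\begin{remark}
The definition in \cite{Li} asks for $(A_1\cdots A_p\,C)^p\geq\prod_i(A_i^p\,C)$ for every $p\leq k$. These inequalities follow from the case $p=2$ by perturbing to full functions and applying the usual induction, as in \cite[\S1.6]{Laz}. So the two definitions agree.
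\end{remark}

The next two lemmas are standard for mixed volumes \cite{Sch}. We check that they need only \eqref{eq:H}.

\begin{lemma}\label{lem:hodge}
Let $C$ be a product of $k-2$ convex functions, and put $q(f,g)=(f\,g\,C)_F$. Let $A,B,B'$ be convex.
\begin{enumerate}
\item[\rm(i)] If $q(A,A)>0$ and $h\in\PL(N)$ satisfies $q(h,A)=q(h,h)=0$, then $q(h,g)=0$ for all $g\in\PL(N)$.
\item[\rm(ii)] One has $q(A,A)\,q(B,B')\leq2\,q(A,B)\,q(A,B')$.
\end{enumerate}
\end{lemma}

\begin{proof}
We may assume $q(A,A)>0$ in both parts. Take a finite-dimensional subspace of $\PL(N)$ containing the functions in question, and adjoin a function $K$ adapted to it. Then $q(K,K)>0$. For $f$ in this space, \eqref{eq:H} applied to $K$ and $K+\varepsilon f$ gives $q(K,f)^2\geq q(K,K)q(f,f)$. So $q$ has exactly one positive eigenvalue on this space, and it is negative semidefinite on $A^\perp$. This proves (i). The Cauchy--Schwarz inequality for the projections of $B$ and $B'$ to $A^\perp$, together with $q(B,B),q(B',B')\geq0$, gives
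\[
\left|\,q(B,B')-\frac{q(A,B)\,q(A,B')}{q(A,A)}\right|\,\leq\,\frac{q(A,B)\,q(A,B')}{q(A,A)}.
\]
This proves (ii).
\end{proof}

Given regular functions $T_1,\dots,T_k$ and $S\subset[k]:=\{1,\dots,k\}$, we write $T_S=\sum_{i\in S}T_i$, $p_S=p_{T_S}$, and $\nu(S)=\nu(T_S)$. Each $T_i$ with $i\in S$ is a pullback under $p_S$.

\begin{lemma}\label{lem:rado}
One has $(T_1\cdots T_k)_F>0$ if and only if $\nu(S)\geq|S|$ for all $S\subset[k]$.
\end{lemma}

\begin{proof}
We use the following results of Br\"and\'en and Huh \cite[\S2]{BH}. A form of degree $k$ with positive coefficients is Lorentzian if each of its partial derivatives of order $k-2$ has one positive eigenvalue. Limits of Lorentzian polynomials are Lorentzian. The support $J$ of a Lorentzian polynomial is M-convex, so it consists of all exponents $a$ of degree $k$ that satisfy $\sum_{i\in S}a_i\leq\rho(S)$ for every $S$, where $\rho(S):=\max_{b\in J}\sum_{i\in S}b_i$.

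Let $K$ be full. By the proof of Lemma~\ref{lem:hodge}, the polynomial $\bigl((x_0K+\sum_ix_i(T_i+\varepsilon K))^k\bigr)_F$ is Lorentzian for rational $\varepsilon>0$, and hence for $\varepsilon=0$. For $\varepsilon=0$ we have $\rho(S)=k$ if $0\in S$. If $0\notin S$, we may replace all factors indexed outside $S$ by $K$, and Lemma~\ref{lem:nu} gives $\rho(S)=\nu(S)$. Now take $a=(0,1,\dots,1)$.
\end{proof}

We call a tuple with $(T_1\cdots T_k)_F>0$ \emph{irreducible} if it satisfies
\begin{itemize}
\item[$(*)$] $\nu(S)>|S|$ for every nonempty proper subset $S$ of $[k]$.
\end{itemize}
Otherwise it is \emph{reducible}. In that case Lemma~\ref{lem:rado} gives a nonempty proper subset $S$ with $\nu(S)=|S|$. A regular fibration is reducible, since $p_S$ factors through its projection $p$.

\section{Fibrations and minimal models}\label{sec:main}

\subsection{Images under projections}

We first show that, under a projection, a cycle satisfying \eqref{eq:H} behaves like an irreducible variety.

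\begin{proposition}\label{prop:image}
Let $F$ be a $k$-cycle satisfying \eqref{eq:H}. Let $p:N\to N'$ be a surjection of lattices with $r:=\dim p(|F|)\geq1$. Then $p(|F|)$ is the support of an $r$-cycle $G$ such that $p_*(A_1\cdots A_{k-r}\cdot F)$ is a nonnegative multiple of $G$ for all convex $A_1,\dots,A_{k-r}$.
\end{proposition}

\begin{proof}
For a full regular function $K$ and $j\leq r$, put $G_j:=p_*(K^{k-j}\cdot F)$. This is nonzero, by Lemma~\ref{lem:nu} applied to the pullback of a full function on $N'$. We take $G=G_r$ and argue in two steps.

\smallskip
\noindent\underline{(i) Proportionality.} We may assume $r<k$. Let $A$ be convex, and let $C$ be a product of $k-r-1$ convex functions. It suffices to show that $p_*(AC\cdot F)$ is a multiple of $p_*(KC\cdot F)$, because the $A_i$ can then be replaced by $K$ one at a time.

If $p_*(KC\cdot F)=0$, then $(M^rAC)_F=0$ for a full function $M$ on $N'$, and so $p_*(AC\cdot F)=0$. Otherwise, the ratio
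\[
\lambda\,=\,\frac{(M_1\cdots M_r\,A\,C)_F}{(M_1\cdots M_r\,K\,C)_F}
\]
is defined for all full functions $M_1,\dots,M_r$ on $N'$. Let $M_1'$ be another one, and put $q(f,g)=(f\,g\,M_2\cdots M_r\,C)_F$. Choose $t>0$ such that $h=M_1-tM_1'$ satisfies $q(h,K)=0$. Any product containing $r+1$ pullbacks from $N'$ vanishes on $F$, by the projection formula. Hence $q(h,h)=0$. Also $q(K,K)>0$, because $q(M_1,K)>0$. Lemma~\ref{lem:hodge}(i) gives $q(h,A)=0$, so $\lambda$ is unchanged when $M_1$ is replaced by $M_1'$. By symmetry, $\lambda$ is independent of all the $M_i$. Since full functions span $\PL(N')$, fact (d) gives $p_*(AC\cdot F)=\lambda\,p_*(KC\cdot F)$.

\smallskip
\noindent\underline{(ii) The support.} By (i), the set $\Gamma=|G|\subset p(|F|)$ does not depend on $K$. Choose $f\in\PL(N')$ with $f\geq0$ and zero set $\Gamma$. To do so, take the barycentric subdivision of a complete fan having a subfan supported on $\Gamma$. Give $f$ the value $0$ on the ray generators in $\Gamma$ and the value $1$ on the others. Now let $K$ be adapted to $F$ and $p^*f$.

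We prove $|G_j|\subset\Gamma$ by descending induction on $j$, starting at $j=r$. Suppose that $1\leq j<r$ and $|G_{j+1}|\subset\Gamma$. Let $M$ be a function on $N'$ adapted to $G_j$ and $f$, and put
\[
q(g,g')\,=\,(g\,g'\,M^{j-1}K^{k-j-1})_F.
\]
The numbers $q(f,f)$, $q(f,M)$ and $q(M,M)$ are intersection numbers on $G_{j+1}$. The first two vanish because $f$ vanishes on $|G_{j+1}|$, and the third is positive. Lemma~\ref{lem:hodge}(i) yields
\[
0\,=\,q(f,K)\,=\,(f\,M^{j-1})_{G_j}.
\]
The curve $M^{j-1}\cdot G_j$ has positive weight on every ray of the refinement of $G_j$, and $f\geq0$. So $f$ vanishes on all these rays, and hence on $|G_j|$. This completes the induction.

Finally, $p$ maps each ray of the refinement of $F$ into $|G_1|\subset\Gamma$. Thus $p^*f$ vanishes on these rays, and hence on $|F|$. This means that $p(|F|)=\Gamma$.
\end{proof}

\subsection{The degree of an irreducible tuple}

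Lemma~\ref{lem:hodge}(ii) is Fenchel's inequality. Averkov, Borger and Soprunov \cite{ABS} used it to bound the volume of a Minkowski sum of full-dimensional bodies. We apply it in the same spirit.

\begin{proposition}\label{prop:degree}
Let $F$ satisfy \eqref{eq:H}, and let $(T_1,\dots,T_k,F)$ be irreducible with intersection number $V$. Then $T=T_1+\cdots+T_k$ satisfies
\[
(T^k)_F\,\leq\,2^{1+\binom k2}\,(kV)^k.
\]
\end{proposition}

\begin{proof}
Set $c_{ij}=(T_j\prod_{l\neq i}T_l)_F$, so that $c_{ii}=V$. For $i\neq j$, condition $(*)$ and Lemma~\ref{lem:rado} show that $c_{ij}$ is a positive integer. Together with \eqref{eq:H}, this gives
\begin{equation}\label{eq:cij}
c_{ij}\geq1\qquad\text{and}\qquad c_{ij}\,c_{ji}\leq V^2.
\end{equation}
Hence $s_i:=\sum_jc_{ij}\leq kV^2$ for all $i$. Lemma~\ref{lem:hodge}(ii), with $(A,B,B')=(T_j,T_i,T)$ and $C=\prod_{l\neq i,j}T_l$, reads $c_{ij}s_j\leq2Vs_i$. For an index $i$ minimizing $s_i$, we get $c_{ij}\leq2V$ for all $j$, and so $s_i\leq2kV$. Therefore
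\begin{equation}\label{eq:prod}
\prod_{i=1}^k\frac{s_i}{V}\,\leq\,2k\,(kV)^{k-1}.
\end{equation}
Next, put $g(S)=(T^{|S|}\prod_{l\notin S}T_l)_F$. These numbers are positive, with $g(\varnothing)=V$ and $g(\{i\})=s_i$. For distinct $i,j\notin S$, Lemma~\ref{lem:hodge}(ii) with $(A,B,B')=(T,T_i,T_j)$ gives
\[
g(S\cup\{i,j\})\,g(S)\,\leq\,2\,g(S\cup\{i\})\,g(S\cup\{j\}).
\]
By induction on $|S|$, we obtain $g(S\cup\{i\})/g(S)\leq2^{|S|}s_i/V$. Multiply these inequalities for $S=[i-1]$ and $i=1,\dots,k$, and apply \eqref{eq:prod}.
\end{proof}

\subsection{Cycles of bounded degree}

The following finiteness statement does not require \eqref{eq:H}.

\begin{proposition}\label{prop:finite}
Fix $m,k,D\geq1$. Up to ${\rm GL}(m,\ZZ)$, there are finitely many pairs $(F,T)$ such that $F$ is a $k$-cycle spanning $\RR^m$ and $T$ is a full regular function with $(T^k)_F\leq D$.
\end{proposition}

\begin{proof}
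Write $H=\max(0,x_1,\dots,x_m)$.

\smallskip
\noindent\underline{(i) Finitely many $k$-cycles $F$ satisfy $(H^k)_F\leq D$.} Let $p_I:\ZZ^m\to\ZZ^k$ be a coordinate projection. By balancing, $(p_I)_*F=d_I[\RR^k]$ for an integer $d_I\geq0$. It equals the top intersection number on $F$ of $\max(0,x_i:i\in I)$, so $d_I\leq D$ by monotonicity. Let $\sigma$ be a maximal cone of weight $w$, and let $(b_I)$ be the Pl\"ucker coordinates of a basis of $\ZZ^m\cap\operatorname{span}\sigma$. The definition of the pushforward gives $w|b_I|\leq d_I\leq D$. Hence $w\leq D$, and $\operatorname{span}\sigma$ lies in a finite set $\mathcal L$ of subspaces that depends only on $m,k,D$.

Fix a rational hyperplane arrangement such that each member of $\mathcal L$ is a union of its faces. A relatively open $k$-dimensional face $\gamma\subset L\in\mathcal L$ meets no other member of $\mathcal L$. Near $\gamma$, the support of $F$ therefore lies in $L$. By balancing, the weight of $F$, extended by zero, is constant on $\gamma$. So $F$ is given by integers in $\{0,\dots,D\}$ on a fixed finite set of cones.

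\smallskip
\noindent\underline{(ii) The lattice.} Now let $(F,T)$ be as in the statement. Choose linearly independent lattice points $\ell_1,\dots,\ell_m$ in the Newton polytope of $T$. They define an injection $\psi:\ZZ^m\to\ZZ^m$ with $\psi^*H\leq T$. By (i), the cycle $\psi_*F$ belongs to a finite list, and its weights are at most $D$. Each weight is a multiple of the index of $\psi(\ZZ^m\cap\operatorname{span}\sigma)$ in $\ZZ^m\cap\operatorname{span}\psi(\sigma)$. It follows that
\[
D!\,\sum_\sigma\bigl(\ZZ^m\cap\operatorname{span}\psi(\sigma)\bigr)\,\subset\,\psi(\ZZ^m)\,\subset\,\ZZ^m.
\]
The lattice on the left depends only on $\psi_*F$, and it has finite index because $F$ spans. So there are finitely many choices for $\psi(\ZZ^m)$. After a change of basis in the source, there are finitely many choices for the pair $(F,\psi)$.

\smallskip
\noindent\underline{(iii) The function.} Fix $(F,\psi)$, and consider the curve $C=(\psi^*H)^{k-1}\cdot F$. For a nonzero integral linear form $\ell$, we have $\nu(|\ell|)=1$ because $F$ spans. Hence $(|\ell|)_C>0$ by Lemma~\ref{lem:nu}. So the ray generators $u_\rho$ of $C$ span $\RR^m$, and by balancing they span it positively. Since $T\geq0$ and $(T)_C\leq(T^k)_F\leq D$, fact (c) gives $T(u_\rho)\leq D$ for every $\rho$. The Newton polytope of $T$ thus lies in the bounded set $\{\ell:\ell(u_\rho)\leq D\text{ for all }\rho\}$, which contains finitely many lattice polytopes.
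\end{proof}

\subsection{Proof of the conjecture}

We now combine the three propositions.

\begin{theorem}\label{thm:main}
For all $n,V\geq1$, there is a finite set $\mathcal M_{n,V}$ of tuples with the following property. Let $F$ be a $k$-cycle that spans $\RR^n$ and satisfies \eqref{eq:H}. Let $T_1,\dots,T_k$ be regular functions with $(T_1\cdots T_k)_F=V$.
\begin{enumerate}
\item[\rm(I)] If the tuple is reducible, let $S$ be a nonempty proper subset with $\nu(S)=|S|$. Then $p_S(|F|)$ is the support of an $|S|$-cycle $G$, and $T_i=p_S^*M_i$ for $i\in S$ with $(\prod_{i\in S}M_i)_G=V$.
\item[\rm(II)] If the tuple is irreducible, there is a surjection $\pi:\ZZ^n\to\ZZ^m$ such that $T_i=\pi^*M_i$ for a tuple $(M_1,\dots,M_k,\pi_*F)\in\mathcal M_{n,V}$ of intersection number $V$.
\end{enumerate}
In particular, Conjecture~\ref{conj} holds.
\end{theorem}

\begin{proof}
For (I), write $T_i=p_S^*M_i$ for $i\in S$, and set $G=(p_S)_*(\prod_{j\notin S}T_j\cdot F)$. Its weights are nonnegative integers. By the projection formula, $(\prod_{i\in S}M_i)_G=V$, so $G\neq0$. Since $\dim p_S(|F|)=|S|$, Proposition~\ref{prop:image} gives $|G|=p_S(|F|)$.

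For (II), let $\pi=p_{[k]}$ and write $T_i=\pi^*M_i$. Then $M=\sum_iM_i$ is full. We have $\dim\pi(|F|)=k$, so $|\pi_*F|=\pi(|F|)$ by Proposition~\ref{prop:image}. Hence $\pi_*F$ spans the target, whose rank $m$ satisfies $k\leq m\leq n$. Proposition~\ref{prop:degree} bounds $(M^k)_{\pi_*F}$ in terms of $k$ and $V$. By Proposition~\ref{prop:finite}, the pair $(\pi_*F,M)$ belongs to a fixed finite list once a suitable basis of the target is chosen. The Newton polytope of each $M_i$ lies in that of $M$, because all of them contain the origin. So there are finitely many choices for the $M_i$.

For the conjecture, let $\mathcal{MD}_n$ be the set of cycles that occur in $\mathcal M_{n,1}$.
\end{proof}

\begin{example}[$n=4$, $k=2$]
The hypothesis \eqref{eq:H} cannot be dropped. On $\RR^2\times\RR^2$, let $T_i=\max(0,x_i,y_i)$, and let $F_a=(T_1^2+T_1T_2+aT_2^2)\cdot[\RR^4]$ for an integer $a\geq1$. On $F_a$ we have $(T_1T_2)=(T_2^2)=1$ and $(T_1^2)=a$. So the tuple is regular and irreducible. Any projection through which both functions descend is an isomorphism, and $F_a$ has a cone of weight $a$. These cycles therefore give infinitely many models. They violate \eqref{eq:H} for $a>1$.
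\end{example}

The theorem extends to complete intersections of positive dimension. For $s<k$, their tropical Euler characteristic is $\deg\bigl(\prod_{i=1}^s\frac{T_i}{1+T_i}\cdot F\bigr)=(-1)^{k-s}e$, where
\[
e\,=\sum_{\substack{a_1+\cdots+a_s=k\\ a_i\geq1}}(T_1^{a_1}\cdots T_s^{a_s})_F.
\]
Esterov has asked for a classification when $e$ is small, see \cite[\S1]{Li}. In the irreducible case, the answer is a finite list.

\begin{corollary}
Fix $n$ and $e>0$. Consider $k$-cycles $F$ that span $\RR^n$ and satisfy \eqref{eq:H}, together with regular functions $T_1,\dots,T_s$, where $s<k$. Assume that the Euler characteristic is $\pm e$ and that $\nu(S)>|S|$ for all nonempty $S\subset[s]$. After projecting by $p_{[s]}$, these data fall into finitely many lattice equivalence classes.
\end{corollary}

\begin{proof}
Let $T=T_1+\cdots+T_s$. Then $e\leq(T_1\cdots T_s\,T^{k-s})_F\leq s^{k-s}e$, and in particular $\nu(T)=k$. So the $k$-tuple $(T_1,\dots,T_s,T,\dots,T)$ is irreducible and has bounded intersection number. Apply Theorem~\ref{thm:main}(II).
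\end{proof}

\section{Minimal models and Bergman fans}\label{sec:bergman}

We return to regular tuples. Let $E_i$ be the set of lattice points in the Newton polytope of $T_i$, and let $E=E_1\sqcup\cdots\sqcup E_k$. Consider the maps
\[
N\,\xrightarrow{\ \iota\ }\,\prod_{i=1}^k\ZZ^{E_i}/\ZZ\mathbf 1\,\xleftarrow{\ \pr\ }\,\ZZ^E/\ZZ\mathbf 1,
\]
where $\iota$ is evaluation and $\pr$ is the natural projection. The map $\iota$ is the projection to the minimal model followed by an injection of lattices. We call the tuple \emph{linear} if there is a loopless matroid $\mathsf M$ of rank $k+1$ on $E$ with
\[
\iota_*F\,=\,\pr_*B(\mathsf M).
\]
Here $B(\mathsf M)$ is the Bergman fan. We use the max convention for Bergman fans and for tropicalization. Up to a linear function, $T_i$ corresponds to the maximum of the coordinates in $E_i$. So a linear tuple is the tropical version of $k$ linear equations, with supports $E_1,\dots,E_k$, on a linear space.

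\subsection{Functions with positive self-intersection}

The first step in the next proof is a tropical form of the proportionality theorem for big and nef classes \cite{BFJ}.

\begin{theorem}\label{thm:big}
Let $F$ satisfy \eqref{eq:H}. A regular tuple on $F$ with $(T_i^k)_F>0$ for all $i$ is linear. In particular, every irreducible regular tuple on $F$ is linear if $k\leq2$.
\end{theorem}

\begin{proof}
Every $k$-tuple formed from the $T_i$, with repetitions allowed, is irreducible. If such a tuple is regular, then by \eqref{eq:cij} it stays regular when one entry is replaced by a copy of another. Every multiset of $k$ indices is reached from $[k]$ in this way. Hence all products of $k$ of the $T_i$ have degree one.

We claim that, for full functions $K_1,\dots,K_j$ with $j\leq k-1$, the number
\[
(T_{i_1}\cdots T_{i_{k-j}}\,K_1\cdots K_j)_F
\]
does not depend on $i_1,\dots,i_{k-j}$. We have just seen this for $j=0$. Assume it for some $j\leq k-2$, and let $q(f,g)=(f\,g\,T_{i_3}\cdots T_{i_{k-j}}K_1\cdots K_j)_F$. All the numbers $q(T_a,T_b)$ are equal and positive. Lemma~\ref{lem:hodge}(i), applied to $h=T_a-T_b$, gives $q(T_a,K_{j+1})=q(T_b,K_{j+1})$. Changing one index at a time proves the claim for $j+1$.

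The case $j=k-1$ and fact (d) show that $(T_1-T_i)\cdot F=0$ for all $i$. This says that the graph $\widetilde F\subset N_\RR\times\RR^k$ of the functions $y_i=T_1-T_i$ over $F$, with the weights of $F$, is balanced. Define a linear map $\Psi:N\times\ZZ^k\to\ZZ^E/\ZZ\mathbf 1$ whose coordinate at $\ell\in E_i$ is $\ell(x)+y_i$. On $\widetilde F$, the maximum of these coordinates equals $T_1$. So $\Psi_*\widetilde F$ has degree $(T_1^k)_F=1$ with respect to the standard tropical hyperplane. By Fink's theorem \cite{Fink}, it is the Bergman fan of a loopless matroid of rank $k+1$. Finally, $\pr\Psi(x,y)=\iota(x)$, and $\widetilde F$ pushes forward to $F$. Hence the tuple is linear.

For $k\leq2$, an irreducible tuple has $\nu(T_i)=k$ for all $i$, which gives the last assertion.
\end{proof}

\subsection{Realizable case}

Let $X$ be an irreducible complex variety of dimension $k$, and let $V_1,\dots,V_k\subset\CC(X)$ be nonzero finite-dimensional subspaces. After a birational modification, $X$ is smooth and projective, and each $V_i$ defines a morphism $X\to\PP(V_i^*)$. We write $L_i$ for the pullback of the hyperplane class, and regard $V_i$ as a base-point-free space of sections of $L_i$. The following is an analogue of the theorem of Esterov and Gusev \cite{EG} for arbitrary linear systems.

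\begin{proposition}\label{prop:systems}
Suppose that $(L_1\cdots L_k)=1$ and that $(L_j\prod_{l\neq i}L_l)>0$ for all $i\neq j$. Then there are $g_1,\dots,g_k\in\CC(X)^*$ such that $W=g_1V_1+\cdots+g_kV_k$ has dimension $k+1$ and defines a birational map $X\dashrightarrow\PP^k$.
\end{proposition}

\begin{proof}
As in \eqref{eq:cij}, the Hodge index inequality gives
\begin{equation}\label{eq:ones}
\Bigl(L_j\prod_{l\neq i}L_l\Bigr)\,=\,1\qquad\text{for all }i,j.
\end{equation}
Let $P=\prod_i\PP(V_i)$, and consider the incidence variety
\[
I\,=\,\{(x,f)\in X\times P\,:\,f_1(x)=\cdots=f_k(x)=0\}.
\]
It is a Zariski locally trivial bundle of products of projective spaces over $X$. The map $I\to P$ has degree $(L_1\cdots L_k)=1$, so it is birational. We obtain a rational map $\sigma:P\dashrightarrow X$ that sends a system to its solution.

\smallskip
\noindent\underline{(i) The solution is multilinear in the equations.} Fix general $f_l$ for $l\neq j$, and let $f_j$ vary in a general pencil. This defines a line $\Lambda\subset P$, which avoids any given subset of codimension at least two. In particular, $I\to P$ is an isomorphism over $\Lambda$. The pencil has no base point on the curve $C_j=\{f_l=0:l\neq j\}$, so $\sigma$ maps $\Lambda$ isomorphically onto $C_j$.

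Now let $\varphi$ be a morphism from $X$ to a projective space, with hyperplane class $L$. Write $\varphi\circ\sigma$ by multihomogeneous polynomials without a common factor. Restricting to $\Lambda$ shows that their degree in $f_j$ is
\begin{equation}\label{eq:multidegree}
(L\cdot C_j)\,=\,\Bigl(L\prod_{l\neq j}L_l\Bigr).
\end{equation}
By \eqref{eq:ones}, the map $P\dashrightarrow X\to\PP(V_i^*)$ is therefore given by a multilinear map $\xi_i:V_1\times\cdots\times V_k\to V_i^*$ whose components have no common factor. Since $P$ is smooth, $\xi_i$ is nonzero wherever $\sigma$ is defined.

\smallskip
\noindent\underline{(ii) The maps $\xi_i$ share a normalization.} Fix a general point $x\in X$, and trivialize each $L_l$ near $x$. Let $V_l(x)\subset V_l$ be the space of sections vanishing at $x$. On $\prod_lV_l(x)$, the Jacobian
\[
J(f)\,=\,(df_1\wedge\cdots\wedge df_k)(x)
\]
is a multilinear form. It is nonzero at $f$ exactly when $I\to P$ is \'etale at $(x,f)$, so it does not vanish identically. Near such a point, the birational map $I\to P$ is an open immersion. Hence $\sigma$ is defined at $f$ with value $x$, and $\xi_i(f)$ is a nonzero multiple of the evaluation $\ev_x\in V_i^*$.

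By density, $\xi_i=\lambda_i\ev_x$ on $\prod_lV_l(x)$ for a multilinear form $\lambda_i$, and $\{\lambda_i=0\}\subset\{J=0\}$. A nonzero multilinear form is squarefree, so $\lambda_i$ divides $J$. As the degrees agree, each $\lambda_i$ is a nonzero constant multiple of $J$. It follows that
\[
\xi=(\xi_1,\dots,\xi_k)\,:\,P\dashrightarrow\PP(V_1^*\oplus\cdots\oplus V_k^*)
\]
is constant on the general fiber of $I\to X$, and so it factors through $\sigma$. The resulting rational map on $X$ lifts each of the maps $X\to\PP(V_i^*)$. It is therefore given by $g_1V_1,\dots,g_kV_k$ for some $g_i\in\CC(X)^*$. Let $W$ be the sum of these spaces.

\smallskip
\noindent\underline{(iii) The system $W$ has degree one.} After a further modification of $X$, the space $W$ defines a morphism, with hyperplane class $L$. Each $L-L_i$ is effective, since $g_iV_i\subset W$. So replacing $L_i$ by $L$ does not decrease a product of nef classes. Put $a_j=(L^jL_{j+1}\cdots L_k)\geq1$. Since $\xi$ is multilinear and has no common factor, \eqref{eq:multidegree} gives $a_1=1$. For $1\leq j<k$, the Hodge index inequality and \eqref{eq:ones} give
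\[
a_j^2\,\geq\,a_{j+1}\,(L^{j-1}L_{j+1}^2L_{j+2}\cdots L_k)\,\geq\,a_{j+1}\,\Bigl(L_{j+1}\prod_{l\neq1}L_l\Bigr)\,=\,a_{j+1}.
\]
Hence $(L^k)=a_k=1$. So $X$ maps birationally onto a nondegenerate subvariety of $\PP(W^*)$ of dimension $k$ and degree one. This subvariety is all of $\PP(W^*)$.
\end{proof}

\begin{theorem}\label{thm:realizable}
Let $F=\Trop(X)$ for an irreducible closed subvariety $X\subset(\CC^*)^n$. Then every irreducible regular tuple on $F$ is linear.
\end{theorem}

\begin{proof}
Let $V_i\subset\CC(X)$ be the span of the characters $t^\ell$ with $\ell\in E_i$. The intersection numbers of the $L_i$ equal those of the $T_i$ on $F$ \cite{FS,Katz}. By \eqref{eq:cij}, Proposition~\ref{prop:systems} applies. The nonzero vectors $g_it^\ell$, for $\ell\in E_i$, span $W$ and define a loopless matroid $\mathsf M$ of rank $k+1$ on $E$. They embed $\PP(W^*)$ linearly in $\PP(\CC^E)$. Its intersection $U$ with the torus has tropicalization $B(\mathsf M)$.

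The birational map $X\dashrightarrow U$ commutes with the monomial maps of $X$ and $U$ to $\prod_i(\CC^*)^{E_i}/\CC^*$, which are induced by $\iota$ and $\pr$. These two maps are therefore generically finite of the same degree $\delta$, and their images have the same closure $Y$. By the Sturmfels--Tevelev formula \cite[Theorem~1.1]{ST}, both $\iota_*F$ and $\pr_*B(\mathsf M)$ equal $\delta\cdot\Trop(Y)$.
\end{proof}

\subsection{A minimal model that is not linear}

On a Bergman fan, the maximum of the coordinates in $E_i$ is at most the maximum of all coordinates. By monotonicity, every linear tuple satisfies
\begin{equation}\label{eq:multfree}
(T_1^{a_1}\cdots T_k^{a_k})_F\,\leq\,1\qquad\text{whenever }a_1+\cdots+a_k=k.
\end{equation}
To construct a cycle that satisfies \eqref{eq:H} and violates \eqref{eq:multfree}, we use a theorem of Ross, S\"uss and Wannerer \cite{RSW}. It states that if $\sum_ac_az^a/a!$ is Lorentzian, with all exponents $a\leq\kappa$, then the operator $\sum_ac_a\partial^{\kappa-a}$ preserves Lorentzian polynomials.

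\begin{example}[$n=8$, $k=4$]\label{ex:exotic}
On $(\RR^2)^4$, let $T_i=\max(0,x_i,y_i)$. Set $c_a=1$ for $a=(1,1,1,1)$ and for the twelve permutations of $(2,1,1,0)$. Set $c_{(2,2,0,0)}=2$, and let all other $c_a$ be zero. Define
\[
F\,=\,\sum_ac_a\,T_1^{2-a_1}T_2^{2-a_2}T_3^{2-a_3}T_4^{2-a_4}\cdot[\RR^8].
\]
This is a $4$-cycle with $(T_1^{a_1}\cdots T_4^{a_4})_F=c_a$. It spans $\RR^8$, since it contains the product of four tropical lines.

We check that $\sum_ac_az^a/a!$ is Lorentzian. By \cite[Theorem~2.25]{BH}, this means that its support is M-convex and each second derivative has at most one positive eigenvalue. The support is the set of integer bases of the V\'amos polymatroid. In this polymatroid, singletons have rank $2$, pairs other than $\{1,2\}$ have rank $3$, and all other nonempty sets have rank $4$. Up to symmetry and zero rows, the Hessians of the derivatives $\partial_1^2$, $\partial_3^2$, $\partial_1\partial_2$, and of the remaining mixed derivatives, are
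\[
\begin{pmatrix}2&1&1\\1&0&1\\1&1&0\end{pmatrix},\quad
\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix},\quad
\begin{pmatrix}0&2&1&1\\2&0&1&1\\1&1&1&1\\1&1&1&1\end{pmatrix},\quad
\begin{pmatrix}0&0&1&1\\0&0&1&1\\1&1&1&1\\1&1&1&1\end{pmatrix}.
\]
The second has eigenvalues $2,-1,-1$. The others have rank two and a negative principal minor of size two. So each has exactly one positive eigenvalue.

For regular functions $A_1,\dots,A_4$, the polynomial $\bigl((\sum_iz_iT_i+\sum_jw_jA_j)^8\bigr)_{\RR^8}$ is a volume polynomial of polytopes, so it is Lorentzian \cite[Theorem~4.1]{BH}. Apply the operator $\sum_ac_a\partial_z^{(2,2,2,2)-a}$ and set $z=0$. The result is Lorentzian, and it is a positive multiple of $\bigl((\sum_jw_jA_j)^4\bigr)_F$. The eigenvalue condition for its derivative in $w_3$ and $w_4$ shows that $F$ satisfies \eqref{eq:H}.

The tuple $(T_1,\dots,T_4,F)$ is regular. It is irreducible, because $\nu$ is the rank function of the V\'amos polymatroid. Since $\iota$ is an isomorphism, it is its own minimal model. However, $(T_1^2T_2^2)_F=2$, so by \eqref{eq:multfree} it is not linear.
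\end{example}

\begin{remark}
Under \eqref{eq:H}, irreducible regular tuples are thus always linear for $k\leq2$, and need not be linear for $k=4$. We do not know whether they are always linear for $k=3$.
\end{remark}

\end{document}
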